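\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\Per}{\operatorname{Per}}
\begin{document}
\title{Independence of polarization on affine flag manifolds \\ via a periodic Gelfand-Cetlin system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We construct a Gelfand-Cetlin system on every coadjoint orbit of positive level of the loop group of $U(n)$, and determine its image and all its Bohr-Sommerfeld fibers, including the singular ones.
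We then prove that averaging holomorphic sections over these fibers is an isomorphism from the K\"ahler quantization, which is the dual of an integrable highest weight module of $\widehat{\mathfrak{gl}}_n$, onto the real quantization.
The proofs rest on an inverse spectral theorem for half-infinite compressions of first order operators on the circle.
\end{abstract}

\section{Introduction}
Let $(M,\omega)$ be a symplectic manifold with a prequantum line bundle $\cL$.
Its geometric quantization is defined only after a polarization has been chosen.
A compatible complex structure $J$ gives a space $\cH(P_J)$ of holomorphic sections of $\cL$.
An integrable system $\mu$ gives a different space $\cH(P_\mu)$: the direct sum, over the fibers of $\mu$, of the spaces of covariantly constant sections.
The fibers that contribute are called Bohr-Sommerfeld fibers.
A basic problem of the subject is to show that these two spaces are the same, preferably by a natural map.

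For flag manifolds of $U(n)$, Guillemin and Sternberg \cite{GS} introduced the Gelfand-Cetlin system and showed that the dimensions agree.
Jeffrey and Weitsman \cite{JW} did the same for moduli spaces of flat $SU(2)$-connections.
A direct relation between the two quantizations was found for toric manifolds by Baier, Florentino, Mour\~ao and Nunes \cite{BFMN}, who degenerated the complex structure.
Hamilton and Konno \cite{HK} carried this over to flag manifolds, and Hamilton, Harada and Kaveh \cite{HHK} to a large class of varieties with toric degenerations.
The convergence theorems of \cite{HK,HHK} concern the fibers over the interior of the polytope.

These phase spaces are finite dimensional, whereas the question comes from physics and is posed there for field theories.
The basic nonlinear phase spaces of infinite dimension are the coadjoint orbits of loop groups, or affine flag manifolds.
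Their K\"ahler quantizations are the positive energy representations \cite{PS}.
To our knowledge, no real polarization with a matching quantization was known on the orbits of the loop group of $U(n)$ for $n\ge2$.

There were two indications that one should exist.
First, the integrable modules of $\widehat{\mathfrak{gl}}_n$ have bases labelled by cylindric plane partitions, which are periodic analogues of Gelfand-Cetlin patterns \cite{DJKMO,Ti,FFNR}.
Second, for $n=1$ the orbit is a vector space, and it carries the Benjamin-Ono hierarchy.
G\'erard and Kappeler \cite{GK} constructed global action-angle coordinates for it from the spectrum of a Toeplitz operator.
Moll \cite{M}, building on \cite{NS}, showed that its Bohr-Sommerfeld conditions reproduce the quantum spectrum.

In this paper we prove independence of polarization for all the integral affine flag manifolds of $U(n)$, at every positive level.
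We construct an integrable system whose image is an explicit convex polyhedron of infinite dimension (Theorem \ref{system}).
Its Bohr-Sommerfeld fibers lie exactly over the lattice points, and averaging over them is an isomorphism $\cH(P_J)\to\cH(P_\mu)$ (Theorem \ref{mainth}).
Every Bohr-Sommerfeld fiber lies over the boundary of the polyhedron, so the degenerate fibers cannot be left aside here.

The construction runs as follows.
A point of the orbit is a first order operator on the circle.
We compress it to the nested subspaces spanned by the Fourier modes above a given index, and take the eigenvalues of these compressions.
The loop group has no corresponding chain of subgroups, so the argument of \cite{GS} does not apply.
It is replaced by a Lax equation, obtained by summing the translates of a spectral projection on one side only.
The operator can be rebuilt from its eigenvalues by gluing rank one extensions around a cycle.
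On a Bohr-Sommerfeld fiber this gluing gives an explicit covariantly constant section, which is the leading term of a product of Pl\"ucker coordinates.
The averaging map is therefore triangular.

Several ingredients come from earlier work.
For $n=1$, the trace formulas, the use of the shift operator in the inverse problem, and the content of Theorem \ref{system} are in \cite{GK}.
One of our compressions is the Lax operator found by G\'erard \cite{G} for the spin Benjamin-Ono equation of \cite{BLL}.
The gluing description is modelled on that of the ordinary Gelfand-Cetlin fibers in \cite{BMZ,CKO}.
Pairing holomorphic sections with Bohr-Sommerfeld fibers is the method of \cite{BPU,Ty}.

Section 2 contains the statements.
Sections 3 and 4 solve the direct and the inverse spectral problem, and Section 5 treats the Hamiltonian flows.
In Section 6 we find the Bohr-Sommerfeld fibers, and in Section 7 we prove that the averaging map is an isomorphism.

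\section{Main results}\label{main}
Let $H=L^2(S^1,\C^n)$, where the circle $S^1=\{z=e^{\ii\theta}\}$ has total measure $1$.
Inner products are linear in the first variable.
Let $W\subset H$ be the Sobolev space of functions with one square integrable derivative.
Extend the standard basis $e_0,\dots,e_{n-1}$ of $\C^n$ to an orthonormal basis $\{e_m\}_{m\in\Z}$ of $H$ by $e_{m+n}=ze_m$.
Let $H_j$ be the closed span of the $e_m$ with $m\ge j$, and $P_j$ the orthogonal projection onto it.

Let $\cA$ be the space of square integrable Hermitian $n\times n$ matrix functions, with $(A,B)=\int\tr AB$.
Put $D=-\ii\,d/d\theta$ and $D_A=D+A$, with domain $W$.
Let $\cG$ be the identity component of the group of $U(n)$-valued loops with one square integrable derivative.
It acts on $\cA$ by $D_{g\cdot A}=gD_Ag^{-1}$, which is the coadjoint action of its central extension.

Fix a nondecreasing sequence $\alpha=(\alpha_m)_{m\in\Z}$ with $\alpha_{m+n}=\alpha_m+1$.
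We also write $\alpha$ for the constant loop $\mathrm{diag}(\alpha_0,\dots,\alpha_{n-1})$, so that $D_\alpha e_m=\alpha_me_m$.
The {\it affine flag manifold} is the orbit $\cO=\cG\cdot\alpha$.
It is a Hilbert submanifold of $\cA$ \cite{Te}.
Its tangent vectors at $A$ are the $X_\xi=\ii[\xi,D_A]$, where $\xi\in\cA$ has a square integrable derivative, and its symplectic form is
\begin{equation}\label{form}
\omega(X_\xi,Y)=\frac1{2\pi}(\xi,Y).
\end{equation}

Next we define the integrable system.
Let $L_j=L_j(A)$ be the compression $P_jD_A|_{H_j}$, with domain $W\cap H_j$.
It is self-adjoint and bounded below, with compact resolvent.
Number its eigenvalues as
$$\lambda_{j,j}\le\lambda_{j,j+1}\le\lambda_{j,j+2}\le\cdots,$$
and put $\mu(A)=(\alpha_m-\lambda_{j,m}(A))_{j\le m}$.
Let $\Delta$ be the set of real arrays $\beta=(\beta_{j,m})_{j\le m}$ such that
\begin{gather}
\beta_{j+n,m+n}=\beta_{j,m}\ge0,\qquad |\beta_j|:=\sum_{m\ge j}\beta_{j,m}<\infty,\nonumber\\
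\beta_{j,m+1}\le\beta_{j+1,m+1}\le\beta_{j,m}+\alpha_{m+1}-\alpha_m.\label{ineq}
\end{gather}
We give $\Delta$ the $\ell^1$ topology of the rows $0\le j<n$.
We call $\beta$ {\it strict} if all inequalities in (\ref{ineq}) are strict.
An example is $\beta_{j,m}=2^{j-m}(\alpha_m-m/n+C)$ for large $C$.
By convexity the strict points are dense.

\begin{theorem}\label{system}
$(1)$ The map $\mu\colon\cO\to\Delta$ is continuous, proper and surjective, and its fibers are connected.
Each fiber carries a canonical probability measure $\nu_\beta$.
\newline
$(2)$ On the open set where $\lambda_{j,m}$ is a simple eigenvalue, it is a smooth function, and the flow of $X_{\nabla\lambda_{j,m}}$ is $2\pi$-periodic and preserves $\mu$.
In particular these functions Poisson commute.
\newline
$(3)$ If $\beta$ is strict, there are angle functions $\vartheta_{j,m}$ $(0\le j<n,\ m\ge j)$ which identify $\mu^{-1}(\beta)$ with a product of circles and $\nu_\beta$ with its Haar measure.
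The flow of $\lambda_{j,m}$ rotates $\vartheta_{j,m}$ at unit speed and fixes the other angles.
\end{theorem}

We now recall the K\"ahler quantization from \cite[Chapters 7 and 11]{PS}.
A {\it Maya set of charge $c$} is a set $I\subset\Z$ obtained from $\{m<c\}$ by removing finitely many elements and adding equally many.
The Fock space $\mathcal F$ has the orthonormal basis $e_I=e_{i_1}\wedge e_{i_2}\wedge\cdots$, where $I=\{i_1>i_2>\cdots\}$ runs over the Maya sets.
A subspace $U=gH_c^\perp$ with $g\in\cG$ determines a line $\Det U\subset\mathcal F$.
The coordinate of $e_I$ is a linear function $p_I(U)$ on this line, called a Pl\"ucker coordinate.
The shift $e_I\mapsto e_{I+n}$ identifies $\Det U$ with $\Det zU$.

Let $k\ge1$ be an integer such that $k\alpha_m\in\Z$ for all $m$.
For $t\in\Z$ let $U_t(A)$ be the closed span of the eigenvectors of $D_A$ with eigenvalue at most $t/k$.
Then $U_t(g\cdot\alpha)=gH_{c_t}^\perp$, where $c_t=\min\{m\mid\alpha_m>t/k\}$, and $U_{t+k}=zU_t$.
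The Hermitian line bundle
$$\cL=\bigotimes_{t=1}^k(\Det U_t)^*,$$
with the connection induced from $\mathcal F$, is a prequantum line bundle for $k\omega$ (Lemma \ref{curv}).
Let $\cH(P_J)$ be the linear span of its holomorphic sections
\begin{equation}\label{monomial}
p_{J_1}(U_1)\cdots p_{J_k}(U_k),\qquad J_t\text{ a Maya set of charge }c_t.
\end{equation}
This is the graded dual of the irreducible level $k$ module of $\widehat{\mathfrak{gl}}_n$ determined by $\alpha$.
The Borel-Weil theorem for loop groups realizes it as the space of holomorphic sections of finite energy, but only the definition is used below.

For $\beta\in\Delta$ let $\cH_\beta$ be the space of sections of $\cL$ over $\mu^{-1}(\beta)$ which are parallel along every $C^1$ path of $\cO$ contained in that fiber.
Put $\cH(P_\mu)=\bigoplus_\beta\cH_\beta$.
Let $\Delta_k$ be the set of $\beta\in\Delta$ such that all $k\beta_{j,m}$ are integers.

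\begin{theorem}\label{mainth}
$(1)$ The space $\cH_\beta$ has dimension one if $\beta\in\Delta_k$, and is zero otherwise.
\newline
$(2)$ For $\sigma\in\cH(P_J)$ and $\beta\in\Delta_k$, let $\Per_\beta(\sigma)$ be the orthogonal projection of $\sigma|_{\mu^{-1}(\beta)}$ onto $\cH_\beta$ in $L^2(\nu_\beta)$.
Then $\Per_\beta(\sigma)=0$ for all but finitely many $\beta$, and
$$\Per=\bigoplus_\beta\Per_\beta\colon\cH(P_J)\longrightarrow\cH(P_\mu)$$
is an isomorphism.
\end{theorem}

\begin{corollary}
The space $\cH(P_J)$ is canonically a direct sum of lines indexed by the Bohr-Sommerfeld fibers.
The line of a fiber consists of the sections whose averages over all other Bohr-Sommerfeld fibers vanish.
\end{corollary}

The points of $\Delta_k$ are, after multiplication by $k$, cylindric plane partitions.
The proof shows that $\Per$ respects the weight gradings.
It therefore also recovers the character formula of \cite{DJKMO,Ti}, which is not used as an input.

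\begin{remark}
The orbit of $\alpha$ under the constant loops is an ordinary flag manifold.
On it, the functions $\lambda_{j,m}$ with $0<j\le m<n$ form the classical Gelfand-Cetlin system.
We do not construct a degenerating family of complex structures on $\cO$ as in \cite{HK}, and we do not claim that $\Per$ is unitary.
\end{remark}

\section{Spectra of the compressions}
\subsection{Compression to a hyperplane}
The following lemma is classical.
We include the proof for completeness.

\begin{lemma}\label{rankone}
$(1)$ Let $L$ be a self-adjoint operator, bounded below and with compact resolvent, with eigenvalues $a_0\le a_1\le\cdots$.
Let $e$ be a unit vector in its domain, and let $b_0\le b_1\le\cdots$ be the eigenvalues of the compression $L'$ of $L$ to $e^\perp$.
Then $a_p\le b_p\le a_{p+1}$ and
\begin{align}
\langle(L-\zeta)^{-1}e,e\rangle&=\frac1{a_0-\zeta}\prod_{p\ge0}\frac{b_p-\zeta}{a_{p+1}-\zeta},\label{prod}\\
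\langle Le,e\rangle&=a_0+\sum_{p\ge0}(a_{p+1}-b_p),\label{mom1}\\
2\Vert Le\Vert^2-\langle Le,e\rangle^2&=a_0^2+\sum_{p\ge0}(a_{p+1}^2-b_p^2).\label{mom2}
\end{align}
$(2)$ Conversely, let two sequences tend to infinity, interlace in this way, and satisfy $\sum(1+|a_{p+1}|)(a_{p+1}-b_p)<\infty$.
Then they come from a pair $(L,e)$, which is unique up to unitary equivalence.
\end{lemma}
\begin{proof}
The interlacing is the min-max principle.
Let $f(\zeta)$ be the left side of (\ref{prod}) and $Z$ the cyclic subspace generated by $e$.
On $Z^\perp$ we have $L=L'$.
The eigenvalues of $L$ on $Z$ are simple and are the poles of $f$.
Those of $L'$ on $Z\cap e^\perp$ are simple and are the zeros of $f$.
Thus $f$ maps the upper half plane to itself, and is negative on the real axis exactly on the intervals $(a_p,b_p)$.
Put $G=\bigcup_p(b_p,a_{p+1})$ and fix $\zeta_0<a_0$.
The exponential representation of such functions \cite{AD} gives
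$$(a_0-\zeta)f(\zeta)=C\exp\int_G\Bigl(\frac1{x-\zeta_0}-\frac1{x-\zeta}\Bigr)dx .$$
The left side tends to $1$ as $\zeta\to-\infty$.
Hence it equals $\exp(-\int_G(x-\zeta)^{-1}dx)$, which is (\ref{prod}).
Expanding the logarithm to second order in $1/\zeta$ as $\zeta\to-\infty$, and using monotone convergence, we get (\ref{mom1}) and (\ref{mom2}).

Conversely, the right side of (\ref{prod}) maps the upper half plane to itself and is asymptotic to $-1/\zeta$.
So it is the Cauchy transform of a probability measure, whose second moment is finite by the same expansion.
This measure determines $(L,e)$ on $Z$.
The remaining eigenvalues determine $L$ on $Z^\perp$.
\end{proof}

\subsection{Trace formulas}
Let $A\in\cA$.
The operator $A(D-\ii y)^{-1}$ is Hilbert-Schmidt, and its norm tends to zero as $y\to\infty$.
Hence $D_A$ and $L_j$ are self-adjoint with compact resolvent, and $L_j$ is bounded below.
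The finite linear combinations of the $e_m$ with $m\ge j$ form a core for $L_j$.
Lemma \ref{rankone} for $(L_j,e_j)$ and the identity $z^{-1}D_Az=D_A+1$ give
\begin{equation}\label{interlace}
\lambda_{j,m}\le\lambda_{j+1,m+1}\le\lambda_{j,m+1},\qquad\lambda_{j+n,m+n}=\lambda_{j,m}+1 .
\end{equation}

\begin{proposition}\label{direct}
The limits $\alpha_m(A)=\lim_{j\to-\infty}\lambda_{j,m}(A)$ are finite, and $A\in\cO$ if and only if $\alpha_m(A)=\alpha_m$ for all $m$.
In that case $\beta=\mu(A)$ lies in $\Delta$, and
\begin{align}
\langle Ae_j,e_j\rangle&=\alpha_j+|\beta_{j+1}|-|\beta_j|\qquad(0\le j<n),\label{tr1}\\
\Vert A\Vert^2&=\Vert\alpha\Vert^2+2|\beta_0|.\label{tr2}
\end{align}
\end{proposition}
\begin{proof}
Put $\varepsilon_{j,m}=\lambda_{j,m}-\lambda_{j+1,m}\ge0$ for $m>j$.
By (\ref{interlace}) we have $\lambda_{j,m+n}\ge\lambda_{j,m}+1$, so $\lambda_{j,m}$ grows at least linearly in $m$.
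The convergence of (\ref{mom2}) therefore gives $\sum_m(m-j)\varepsilon_{j,m}<\infty$.
By periodicity the limits $\alpha_m(A)$ are finite.
For the moment put $\beta_{j,m}=\alpha_m(A)-\lambda_{j,m}=\sum_{i<j}\varepsilon_{i,m}$.
Then
\begin{equation}\label{gaps}
\sum_{j=0}^{n-1}|\beta_j|=\sum_{j=0}^{n-1}\sum_{m>j}(m-j)\varepsilon_{j,m}<\infty .
\end{equation}
The inequalities (\ref{ineq}) are those of (\ref{interlace}), and (\ref{tr1}) is (\ref{mom1}), with $\alpha(A)$ in place of $\alpha$.

Now sum (\ref{mom2}) over $0\le j<n$.
The left sides add up to $\Vert A\Vert^2$, because the matrix of $A$ is Hermitian and $n$-periodic.
If we cut off the right sides at $m=M$, they telescope to
$$\sum_{m=0}^M\lambda_{0,m}^2-\sum_{m=0}^{M-n}(\lambda_{0,m}+1)^2
=\Vert\alpha(A)\Vert^2+2\sum_{m=0}^{M-n}\beta_{0,m}+O\Bigl(M\sum_{m=M-n+1}^M\beta_{0,m}\Bigr).$$
Since $\beta_0$ is summable, the error tends to zero along a subsequence.
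This gives (\ref{tr2}).

It remains to identify the orbit.
Put $R=(D-\ii y)^{-1}$ with $y$ large.
Then $(L_j-\ii y)^{-1}P_j=RP_j(1+P_jARP_j)^{-1}$.
Since $R$ and $AR$ are compact, this tends in norm to $(D_A-\ii y)^{-1}$ as $j\to-\infty$.
Hence the $\alpha_m(A)$ list the eigenvalues of $D_A$ with multiplicity.
Diagonalizing the monodromy of $D_A$, we get a unitary loop $g$ with $D_A=gD_{\alpha(A)}g^{-1}$.
By (\ref{tr1}), $\int\tr A=\tr\alpha(A)$.
So $\det g$ has winding number zero, that is, $g\in\cG$.
Conversely, the spectrum of $D_A$ and $\int\tr A$ determine the sequence $\alpha(A)$, and both are $\cG$-invariant.
\end{proof}

\section{The inverse problem}\label{inverse}
Fix $\beta\in\Delta$ and put $\lambda_{j,m}=\alpha_m-\beta_{j,m}$.
These numbers satisfy (\ref{interlace}) and (\ref{gaps}), so Lemma \ref{rankone} $(2)$ applies to the rows $j$ and $j+1$.
For $0\le j<n$ it gives a Hilbert space $E_j$ with an operator and a unit vector, which we again call $L_j$ and $e_j$.
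Extend these data to all $j$ by $E_{j+n}=E_j$, $e_{j+n}=e_j$ and $L_{j+n}=L_j+1$.

A {\it gluing} is an $n$-periodic sequence $\gamma=(\gamma_j)$ of unitary maps $\gamma_j\colon E_{j+1}\to e_j^\perp\subset E_j$ which carry $L_{j+1}$ to the compression of $L_j$.
Let $\Gamma$ be the product of the unitary groups of all eigenspaces of $L_0,\dots,L_{n-1}$.
It is compact and connected, and it acts simply transitively on the gluings by $\gamma_{j-1}\mapsto\gamma_{j-1}u_j$.

\begin{proposition}\label{glue}
A gluing $\gamma$ determines $A=A(\gamma)\in\cA$ and unitary maps $\iota_j\colon E_j\to H_j$ which carry $(L_j,e_j)$ to $(L_j(A),e_j)$ and satisfy $\iota_{j+1}=\iota_j\gamma_j$ and $\iota_{j+n}=z\iota_j$.
The map $\gamma\mapsto A(\gamma)$ is continuous, and its image is $\mu^{-1}(\beta)$.
\end{proposition}
\begin{proof}
Use $\gamma$ to regard the spaces as a chain $E_0\supset E_1\supset\cdots$, with orthogonal projections $P_j$.
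Then $e_0,e_1,\dots$ is an orthonormal sequence in the domain of $L_0$, and each $L_j$ is a compression of $L_0$.

We claim that this sequence is complete.
Put $w_j=P_{j+1}L_je_j$, whose norm is periodic in $j$.
For large $y>0$ put $v_j=e_j-(L_{j+1}+y)^{-1}w_j$.
The Schur complement formula reads
$$(L_j+y)^{-1}P_j=(L_{j+1}+y)^{-1}P_{j+1}+\kappa_j\langle\,\cdot\,,v_j\rangle v_j$$
for some constants $\kappa_j$.
We have $\Vert(L_j+y)^{-1}\Vert\le(y+j/n-C)^{-1}$ with $C$ independent of $j$ and $y$.
Hence $(L_0+y)^{-1}=\sum_j\kappa_j\langle\,\cdot\,,v_j\rangle v_j$ in norm, so the $v_j$ span a dense subspace.
The same bound gives $\sum_j\Vert v_j-e_j\Vert^2<1$ for large $y$.
Let $S,T\colon\ell^2\to E_0$ send the standard basis to $(e_j)$ and $(v_j)$ respectively.
Then $S$ is an isometry and $\Vert T-S\Vert<1$.
So $T$ is bounded below with dense range, hence invertible, and $S^*T$ is invertible too.
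Therefore $S^*$ is injective, which proves the claim.

We may thus identify $E_0$ with $H_0$.
The Hermitian matrix of $L_0-D$ is invariant under $(l,m)\mapsto(l+n,m+n)$ and has square summable columns.
So it is the matrix of $P_0A|_{H_0}$ for a unique $A\in\cA$.
The self-adjoint operators $L_0$ and $L_0(A)$ agree on a core of the latter, so they are equal.
This gives the maps $\iota_j$, and $A\in\mu^{-1}(\beta)$ by Proposition \ref{direct}.

The Fourier coefficients of $A$ are given by the numbers
\begin{equation}\label{coeff}
\langle\gamma_{m-1}^*\cdots\gamma_j^*L_je_j,e_m\rangle\qquad(0\le j<n,\ m\ge j),
\end{equation}
which are continuous in $\gamma$.
As $\Vert A\Vert$ is constant by (\ref{tr2}), $A(\gamma)$ is continuous in norm.

Finally, let $\mu(A)=\beta$.
By the uniqueness in Lemma \ref{rankone} we can choose $\iota_j$ for $0\le j<n$, and we extend them by $\iota_{j+n}=z\iota_j$.
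Then $\gamma_j=\iota_j^*\iota_{j+1}$ is a gluing with $A(\gamma)=A$.
\end{proof}

We define $\nu_\beta$ as the image of the $\Gamma$-invariant probability measure on the gluings.
It does not depend on the choice of the models $(E_j,L_j,e_j)$, because these are unique up to unitary equivalence.

\begin{proof}[Proof of Theorem \ref{system} $(1)$]
By Proposition \ref{glue} the fibers are nonempty and connected.
The form domain of $L_j$ embeds compactly in $L^4$.
So, by the min-max principle, each $\lambda_{j,m}$ is continuous along weakly convergent sequences in $\cA$.

Let $A_r\to A$ in $\cO$.
Then the nonnegative entries of $\mu(A_r)$ converge, and so do their row sums by (\ref{tr1}) and (\ref{tr2}).
Hence $\mu(A_r)\to\mu(A)$ in $\ell^1$.

Conversely, let $\mu(A_r)\to\beta$ in $\Delta$.
By (\ref{tr2}) a subsequence converges weakly to some $A\in\cA$, whose eigenvalues are $\alpha_m-\beta_{j,m}$.
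So $A\in\mu^{-1}(\beta)$ by Proposition \ref{direct}.
By (\ref{tr2}) the norms converge, so the subsequence converges strongly.
Thus $\mu$ is proper.
\end{proof}

\section{Hamiltonian flows}
In this section we prove Theorem \ref{system} $(2)$ and $(3)$.
Suppose that $\lambda=\lambda_{j,m}$ is simple at $A$, with unit eigenvector $\psi\in W\cap H_j$.
By perturbation theory $\lambda$ is smooth near $A$.
Its gradient is the matrix function $\xi=\psi\psi^*$, and $X_\xi$ is a smooth vector field.

For $a\in\Z$ let $Q_a$ be the orthogonal projection onto $z^a\psi$.
This vector is an eigenvector of $L_{j+an}$ with eigenvalue $\lambda+a$.
The Fourier expansion of the scalar function $\psi^*v$ gives $\sum_aQ_av=\xi v$.
For $i\in\Z$ put
$$B_i=\ii\sum_{a\,:\,j+an>i}Q_a .$$
Up to the factor $\ii$, this operator multiplies by $\psi^*$, applies a scalar Szeg\H{o} projection, and multiplies by $\psi$.
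So it is bounded on $H$ and on $W$.
It is skew-adjoint with range in $H_{i+1}$, and in particular $B_ie_i=0$.

\begin{lemma}\label{lax}
Along the flow of $X_\xi$ we have $\dot L_i=[B_i,L_i]$ for every $i$.
\end{lemma}
\begin{proof}
For $u,v\in W\cap H_i$ we have
$$\langle\dot L_iu,v\rangle=\ii\sum_a\bigl(\langle Q_aD_Au,v\rangle-\langle Q_au,D_Av\rangle\bigr).$$
If $j+an\le i$, then $u,v\in H_{j+an}$, so $D_A$ may be replaced by $L_{j+an}$.
This operator commutes with $Q_a$, so the term vanishes.
If $j+an>i$, then $z^a\psi\in H_i$, so $D_A$ may be replaced by $L_i$.
These terms add up to $\langle[B_i,L_i]u,v\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{system} $(2)$]
Let $Y_i(s)$ solve $\dot Y_i=B_iY_i$ on $H_i$, with $Y_i(0)=1$.
It is unitary, preserves $W\cap H_i$ and fixes $e_i$.
By Lemma \ref{lax}, $L_i(s)=Y_iL_i(0)Y_i^{-1}$.
So the flow preserves $\mu$, and it is complete because the fibers are compact.

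If $i+1\not\equiv j$ modulo $n$, then $B_i=B_{i+1}$.
If $i+1=j+an$, then $B_i=B_{i+1}+\ii Q_a$ and $Q_a(s)=Y_{i+1}Q_a(0)Y_{i+1}^{-1}$.
Therefore
\begin{equation}\label{twist}
Y_i|_{H_{i+1}}=\begin{cases}Y_{i+1}&\text{if }i+1\not\equiv j,\\ Y_{i+1}e^{\ii sQ_a(0)}&\text{if }i+1=j+an.\end{cases}
\end{equation}
At $s=2\pi$ the two cases agree, so $Y_0e_l=Y_le_l=e_l$ for all $l\ge0$.
Thus $L_0(2\pi)=L_0(0)$, and the orbit closes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{system} $(3)$]
For strict $\beta$ all eigenvalues are simple, and consecutive rows have no eigenvalue in common.
For a unit eigenvector $\psi$ belonging to $\lambda_{j,m}$ put
$$\vartheta_{j,m}=\arg\bigl(\langle L_{j-1}e_{j-1},\psi\rangle\langle\psi,e_j\rangle\bigr).$$
Neither factor vanishes, since otherwise $\psi$ would be an eigenvector of $L_{j-1}$ or of $L_{j+1}$.
The group $\Gamma$ is a product of circles indexed by the pairs $(j,m)$.
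Each circle rotates the corresponding angle of $A(\gamma)$ once and fixes the others.
So $\gamma\mapsto\vartheta(A(\gamma))$ is a homeomorphism onto the torus.
By Proposition \ref{glue}, so is $\vartheta$ on $\mu^{-1}(\beta)$, and it carries $\nu_\beta$ to the Haar measure.
The last assertion follows from (\ref{twist}).
\end{proof}

\section{Bohr-Sommerfeld fibers}
In this section we prove Theorem \ref{mainth} $(1)$.

\subsection{Holonomy along the periodic flows}
\begin{lemma}\label{curv}
The curvature of $\cL$ is $-2\pi\ii\,k\omega$.
\end{lemma}
\begin{proof}
By invariance it suffices to compute at $\alpha$.
Write $\xi_{ml}=\langle\xi e_l,e_m\rangle$.
The curvature of $(\Det U_t)^*$ on $(X_\xi,X_\eta)$ is the pull-back of the Fubini-Study curvature, namely
$$-\sum_{l<c_t\le m}(\xi_{lm}\eta_{ml}-\eta_{lm}\xi_{ml}).$$
For $l<m$ there are exactly $k(\alpha_m-\alpha_l)$ integers $t$ with $l<c_t\le m$.
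By periodicity, the sum over $1\le t\le k$ is therefore $-k\int\tr(\xi[D_\alpha,\eta])=-\ii k(\xi,X_\eta)$.
Now compare with (\ref{form}).
\end{proof}

\begin{proposition}\label{holonomy}
If $\lambda_{j,m}$ is simple at $A\in\cO$, then the holonomy of $\cL$ around the orbit of $A$ under its flow is $\exp(\pm2\pi\ii\,k\lambda_{j,m}(A))$.
\end{proposition}
\begin{proof}
Let $\Omega\subset\cO$ be the open set where $\lambda=\lambda_{j,m}$ is simple.
It is the preimage of a convex subset of $\Delta$.
Since $\mu$ is proper and surjective with connected fibers, $\Omega$ is connected.
The orbits through a path in $\Omega$ sweep out a cylinder.
By (\ref{form}) its area is, up to sign, the increment of $\lambda$.
So, by Lemma \ref{curv}, the holonomy is $C\exp(\pm2\pi\ii k\lambda)$ with $C$ constant on $\Omega$.

Let $\beta=\mu(A)$.
The fibers over $r\beta$ for $0<r\le1$ lie in $\Omega$, and they shrink to the point $\alpha$ as $r\to0$, by (\ref{tr1}) and (\ref{tr2}).
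For $A'$ in such a fiber, with unit eigenvector $\psi$, put
$$\phi=(D_{A'}-\lambda)\psi=(1-P_j)(A'-\alpha)\psi .$$
Then $X_\xi=\ii(\psi\phi^*-\phi\psi^*)$, so $\Vert X_\xi\Vert\le2\Vert\psi\Vert_\infty^2\Vert A'-\alpha\Vert$.
The eigenvalue equation bounds $\psi$ in $W$, uniformly in $r$.
Hence the lengths of the orbits tend to zero, and their holonomies tend to $1$.
Since $k\lambda\to k\alpha_m\in\Z$, we get $C=1$.
\end{proof}

Suppose that $\beta\notin\Delta_k$.
Then some $L_j$ has an eigenvalue $x$ with $kx\notin\Z$.
Since the bottom of the spectrum of $L_j$ tends to infinity with $j$, there is a largest such $j$ for this $x$.
By interlacing, $x$ is then a simple eigenvalue of $L_j$.
By Proposition \ref{holonomy}, every point of $\mu^{-1}(\beta)$ lies on a loop in the fiber with nontrivial holonomy.
Hence $\cH_\beta=0$.

\subsection{The covariantly constant section}\label{section}
From now on let $\beta\in\Delta_k$.
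Since $\beta$ is summable, there is $N$ such that $\beta_{j,m}=0$ for $m\ge j+N$.
For $A\in\mu^{-1}(\beta)$ let $V_{j,t}\subset H_j$ be the span of the eigenvectors of $L_j$ with eigenvalue at most $t/k$.
Put
\begin{equation}\label{maya}
s_{j,t}=\dim V_{j,t}=\#\{m\ge j\mid\lambda_{j,m}\le t/k\},\qquad I_t=\{j\mid s_{j,t}>s_{j+1,t}\}.
\end{equation}
By interlacing, $s_{j,t}-s_{j+1,t}$ is $0$ or $1$.

By (\ref{prod}), the cyclic subspace of $e_j$ is finite dimensional, and the eigenvalues of $L_j$ on it are at most $\alpha_{j+N}$.
Therefore, if $t\ge k\alpha_{j+N}$, then
\begin{equation}\label{stable}
V_{j,t}=\C e_j\oplus V_{j+1,t},\qquad L_j=L_{j+1}\text{ on }H_j\ominus V_{j,t}.
\end{equation}
Fix $t$ and let $j\ll0$.
By (\ref{stable}), the eigenvectors of $L_j$ in $H_j\ominus V_{j,t}$ are eigenvectors of every $L_i$ with $i\le j$, hence of $D_A$.
Their eigenvalues are the $\alpha_m$ with $m\ge c_t$, so they span $U_t^\perp$.
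Consequently $U_t=H_j^\perp\oplus V_{j,t}$, and $I_t$ is a Maya set of charge $c_t$.
The map $x\mapsto x\wedge e_{j-1}\wedge e_{j-2}\wedge\cdots$ identifies $\det V_{j,t}$ with $\Det U_t$, together with their connections.

\begin{lemma}\label{paths}
Any two points of $\mu^{-1}(\beta)$ are joined by a smooth path in this fiber.
\end{lemma}
\begin{proof}
Regard $V_{j,t}$ as a subspace of $E_j$, and take $t$ so large that (\ref{stable}) holds for all $j<2n$.
For $0\le j<n$, the map $Z_j=\gamma_{j+n-1}^*\cdots\gamma_j^*$ sends $V_{j,t}$ into $V_{j+n,t}=V_{j,t-k}\subset V_{j,t}$.
Its powers tend to zero, because the $e_m$ are complete.
So it has spectral radius less than $1$ on the finite dimensional space $V_{j,t}$, which contains $L_je_j$.
By (\ref{coeff}), $A(\gamma)$ is then a smooth function of finitely many of the unitary blocks of $\gamma$, given in terms of $(1-zZ_j)^{-1}$.
These blocks range over a connected Lie group.
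\end{proof}

Write $x\in\bigwedge H_j$ as $x'+x''\wedge e_j$ with $x',x''\in\bigwedge H_{j+1}$.
For a Maya set $I$, put $C_j^Ix=x''$ if $j\in I$ and $C_j^Ix=x'$ otherwise.
If $I$ has charge $c_t$, then on $\det V_{j_0,t}=\Det U_t$ we have
\begin{equation}\label{plucker}
p_I(U_t)=C^I_{j_1}\cdots C^I_{j_0+1}C^I_{j_0}\qquad(j_0\ll0\ll j_1).
\end{equation}
Let $T_{j,t}\colon\det V_{j,t}\to\det V_{j+1,t}$ be $C_j^{I_t}$ followed by the orthogonal projection onto $\det V_{j+1,t}$.
Define
\begin{equation}\label{tau}
\tau_t=T_{j_1,t}\cdots T_{j_0,t}\in(\Det U_t)^*,\qquad\tau_\beta=\tau_1\otimes\cdots\otimes\tau_k .
\end{equation}
This does not depend on $j_0$ and $j_1$, by (\ref{stable}) and because $V_{j,t}=0$ for $j\gg0$.

\begin{proposition}\label{parallel}
The section $\tau_\beta$ of $\cL$ over $\mu^{-1}(\beta)$ vanishes nowhere and lies in $\cH_\beta$.
\end{proposition}
\begin{proof}
Suppose $j\in I_t$.
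Then $T_{j,t}$ is the determinant of the projection $V_{j,t}\to V_{j+1,t}\oplus\C e_j$.
A nonzero vector $v$ in the kernel would satisfy both $\langle L_jv,v\rangle\le(t/k)\Vert v\Vert^2$ and $\langle L_{j+1}v,v\rangle>(t/k)\Vert v\Vert^2$, although the left sides are equal.
So $T_{j,t}\ne0$.
If $j\notin I_t$, the same argument applies to the adjoint projection $V_{j+1,t}\to V_{j,t}$.

Now let $A(r)$ be a $C^1$ path in the fiber.
Fix $j$ and an integer $K\ge k\alpha_{j+N}$.
The eigenspaces of $L_j$ form $C^1$ families, and the components of $e_j$ in them have constant norms by (\ref{prod}).
So there is a $C^1$ family of unitary maps $u(r)\colon V_{j,K}(0)\to V_{j,K}(r)$ which fix $e_j$ and intertwine the operators $L_j$.
They also intertwine the operators $L_{j+1}$ and the maps $T_{j,t}$ for $t\le K$.

Put $\Theta=u^*\dot u$, and let $\Pi_{i,t}$ be the projection onto $V_{i,t}(0)$.
For $t<K$ the logarithmic covariant derivative of $T_{j,t}$ is $\tr\Theta\Pi_{j+1,t}-\tr\Theta\Pi_{j,t}$.
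For $t\ge K$ it is zero by (\ref{stable}).
All eigenvalues lie in $\frac1k\Z$, so $\sum_{t<K}\Pi_{i,t}=K-kL_i$ on $V_{i,K}(0)$.
Hence the sum of these derivatives over $t\in\Z$ is
$$\tr\Theta(K-kL_{j+1})P_{j+1}-\tr\Theta(K-kL_j).$$
This vanishes: $\Theta$ is skew-adjoint and kills $e_j$, so $\Theta=P_{j+1}\Theta P_{j+1}$.

The logarithmic covariant derivative of $\tau_\beta$ is the sum of those of $T_{j,t}$ over $j\in\Z$ and $1\le t\le k$.
Only finitely many terms are nonzero, and they are invariant under $(j,t)\mapsto(j+n,t+k)$.
So we may sum instead over $0\le j<n$ and $t\in\Z$, and the result is zero.
\end{proof}

By Lemma \ref{paths} and Proposition \ref{parallel}, $\cH_\beta=\C\tau_\beta$.
This proves Theorem \ref{mainth} $(1)$.
It also shows that $|\tau_\beta|$ is constant, so that
\begin{equation}\label{period}
\Per_\beta(\sigma)=\Bigl(\int\frac\sigma{\tau_\beta}\,d\nu_\beta\Bigr)\tau_\beta .
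\end{equation}

\section{Proof of main result}
It remains to prove Theorem \ref{mainth} $(2)$.
We first find a spanning set of $\cH(P_J)$ indexed by $\Delta_k$, and then compute its averages.

\subsection{Standard monomials}
For a Maya set $I$ put $s_j(I)=\#\{i\in I\mid i\ge j\}$.
Given a monomial (\ref{monomial}), define $J_t$ for all $t$ by $J_{t+k}=J_t+n$, and put
$$d_{j,t}=s_j(J_t)-\max(c_t-j,0).$$
These integers are nonnegative and invariant under $(j,t)\mapsto(j+n,t+k)$, and only finitely many of them are nonzero modulo this shift.
The {\it weight} of the monomial is $(w_0,\dots,w_{n-1})$, where $w_j=\sum_{t\in\Z}d_{j,t}$.
The sum $\sum_jw_j$ is the total size of the $k$ partitions encoded by $J_1,\dots,J_k$.
So there are only finitely many monomials of each weight.

Call the monomial {\it standard} if $s_j(J_t)\le s_j(J_{t+1})$ for all $j$ and $t$.
For $\beta\in\Delta_k$, the sets $I_t$ of (\ref{maya}) satisfy $s_j(I_t)=s_{j,t}$.
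They give a standard monomial
$$\sigma^\beta=p_{I_1}(U_1)\cdots p_{I_k}(U_k),$$
of weight $(k|\beta_0|,\dots,k|\beta_{n-1}|)$.
Conversely, for a standard monomial, the functions $t\mapsto s_j(J_t)$ are the counting functions of the rows of a unique array satisfying (\ref{interlace}).
So $\beta\mapsto\sigma^\beta$ is a bijection from $\Delta_k$ to the standard monomials.
The next lemma is a periodic form of Hodge's straightening law.

\begin{lemma}\label{span}
The sections $\sigma^\beta$ span $\cH(P_J)$.
\end{lemma}
\begin{proof}
If $k=1$, every monomial is standard.
Let $k\ge2$, and suppose that $s_j(J_t)>s_j(J_{t+1})$.
Alternate the product $p_{J_t}(U_t)p_{J_{t+1}}(U_{t+1})$ over the indices $\ge j$ of $J_t$ together with the indices $<j$ of $J_{t+1}$.
For a finite dimensional flag $U_t\subset U_{t+1}$, we are alternating more than $\dim U_{t+1}$ linear functions on $U_{t+1}$, so the result is zero.
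The relation obtained has a fixed finite set of nonzero terms.
It remains valid for our flags, which are limits of flags that differ from coordinate flags in a finite block.

The relation expresses our monomial as a signed sum of others.
In each of them, some indices $\ge j$ of $J_t$ have been exchanged with equally many indices $<j$ of $J_{t+1}$.
Such an exchange lowers the numbers $d_{i,t}$ and raises the numbers $d_{i,t+1}$ by the same nonnegative amounts, not all zero.
So it preserves the weight and strictly increases
$$\sum_{t=1}^k\sum_{i\in\Z}\Bigl(\frac tk-\frac in\Bigr)d_{i,t}.$$
Since there are finitely many monomials of each weight, the process terminates.
\end{proof}

\subsection{Triangularity of the averages}
For $\beta\in\Delta_k$ define the finite sum
$$\mathcal C(\beta)=\sum_{j=0}^{n-1}\sum_{m\ge j}(\lambda_{j,m}^2-\alpha_m^2).$$

\begin{proposition}\label{triangular}
Let $\beta,\beta'\in\Delta_k$.
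\newline
$(1)$ $\Per_\beta(\sigma^{\beta'})=0$ unless $|\beta_j|=|\beta'_j|$ for all $j$.
\newline
$(2)$ $\Per_\beta(\sigma^{\beta'})=0$ if $\beta'\ne\beta$ and $\mathcal C(\beta')\le\mathcal C(\beta)$.
\newline
$(3)$ $\Per_\beta(\sigma^\beta)=\tau_\beta$.
\end{proposition}
\begin{proof}
We use primes for the data of $\beta'$.
Regard $f=\sigma^{\beta'}/\tau_\beta$ as a function of the gluing $\gamma$ for $\beta$.
By (\ref{period}) we need its integral, and we may first average over any circle in $\Gamma$.
Transport (\ref{plucker}) and (\ref{tau}) to the spaces $E_j$ by the maps $\iota_j$.
Then the subspaces $V_{j,t}$ do not depend on $\gamma$, and $C_{j-1}^I$ is a fixed map followed by $\bigwedge\gamma_{j-1}^*$.
In the formula for $p_{I'_t}$, it takes values in $\bigwedge^{s'_{j,t}}E_j$.

$(1)$ Multiply $\gamma_{j-1}^*$ by a scalar $u\in U(1)$ for all $j$ in one residue class.
This multiplies $f$ by $u$ to the power $\sum_{t\in\Z}(s'_{j,t}-s_{j,t})=k(|\beta'_j|-|\beta_j|)$.
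So the average vanishes unless this exponent is zero.

$(2)$ Put $M_j=k(L_j-\lfloor j/n\rfloor)$.
These operators are $n$-periodic in $j$ and have integer spectrum.
So replacing every $\gamma_{j-1}^*$ by $u^{M_j}\gamma_{j-1}^*$, for $u\in U(1)$, is the action of a circle in $\Gamma$.

Let $M_j$ act on $\bigwedge^sE_j$ as a derivation.
Its lowest eigenvalue there is the sum $\rho_j(s)$ of its $s$ lowest eigenvalues on $E_j$.
Hence $u^{M_j-\rho_j(s)}$ extends to a strongly continuous family of contractions for $|u|\le1$, holomorphic for $|u|<1$.
On $\det V_{j,t}$ the operator $u^{M_j}$ is the scalar $u^{\rho_j(s_{j,t})}$.
By (\ref{plucker}) and (\ref{tau}), the function $f$ along the circle is therefore $u^qF(u)$.
Here $F$ is continuous on the closed disc and holomorphic inside, and
\begin{align*}
q&=\sum_{t=1}^k\sum_{j\in\Z}\bigl(\rho_j(s'_{j,t})-\rho_j(s_{j,t})\bigr)
=\sum_{j=0}^{n-1}\sum_{t\in\Z}\bigl(\rho_j(s'_{j,t})-\rho_j(s_{j,t})\bigr)\\
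&=k^2\sum_{j=0}^{n-1}\sum_{m\ge j}\lambda_{j,m}(\lambda_{j,m}-\lambda'_{j,m}).
\end{align*}
For the last equality, note that the term $k\lambda_{j,m}$ occurs in $\rho_j(s'_{j,t})$ when $t\ge k\lambda'_{j,m}$, and in $\rho_j(s_{j,t})$ when $t\ge k\lambda_{j,m}$.
Thus
$$\frac{2q}{k^2}=\mathcal C(\beta)-\mathcal C(\beta')+\sum_{j=0}^{n-1}\sum_{m\ge j}(\lambda_{j,m}-\lambda'_{j,m})^2 .$$
Under the hypothesis of $(2)$ we get $q>0$, so the average over the circle is zero.

$(3)$ If $\beta'=\beta$, then $q=0$ and the average is $F(0)$.
The first $s_{j,t}$ eigenvalues of $L_j$ are at most $t/k$, and the others are larger.
So the lowest eigenspace of $M_j$ on $\bigwedge^{s_{j,t}}E_j$ is the line $\det V_{j,t}$, and at $u=0$ the operator $u^{M_j-\rho_j(s_{j,t})}$ is the projection onto it.
Inserting these projections turns (\ref{plucker}) into (\ref{tau}).
Hence $F(0)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainth} $(2)$]
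By Proposition \ref{triangular} $(1)$, the matrix of $\Per$ with respect to the families $\{\sigma^\beta\}$ and $\{\tau_\beta\}$ splits into finite square blocks, one for each weight.
Order each block by the value of $\mathcal C$.
By Proposition \ref{triangular} $(2)$ and $(3)$, the block is triangular with diagonal entries $1$.
Hence the $\Per(\sigma^\beta)$ form a basis of $\cH(P_\mu)$.
Since the $\sigma^\beta$ span $\cH(P_J)$ by Lemma \ref{span}, they form a basis of it, and $\Per$ is an isomorphism.
\end{proof}

\begin{thebibliography}{DJKMO}
\bibitem[AD]{AD} N.~Aronszajn and W.~F.~Donoghue, On exponential representations of analytic functions in the upper half-plane with positive imaginary part, J. Analyse Math. 5 (1956).
\bibitem[BFMN]{BFMN} T.~Baier, C.~Florentino, J.~M.~Mour\~ao and J.~P.~Nunes, Toric K\"ahler metrics seen from infinity, quantization and compact tropical amoebas, J. Differential Geom. 89 (2011).
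\bibitem[BLL]{BLL} B.~K.~Berntson, E.~Langmann and J.~Lenells, Spin generalizations of the Benjamin-Ono equation, Lett. Math. Phys. 112 (2022).
\bibitem[BMZ]{BMZ} D.~Bouloc, E.~Miranda and N.~T.~Zung, Singular fibres of the Gelfand-Cetlin system on $\mathfrak u(n)^*$, Philos. Trans. Roy. Soc. A 376 (2018).
\bibitem[BPU]{BPU} D.~Borthwick, T.~Paul and A.~Uribe, Legendrian distributions with applications to relative Poincar\'e series, Invent. Math. 122 (1995).
\bibitem[CKO]{CKO} Y.~Cho, Y.~Kim and Y.-G.~Oh, Lagrangian fibers of Gelfand-Cetlin systems, Adv. Math. 372 (2020).
\bibitem[DJKMO]{DJKMO} E.~Date, M.~Jimbo, A.~Kuniba, T.~Miwa and M.~Okado, Paths, Maya diagrams and representations of $\widehat{\mathfrak{sl}}(r,\C)$, Adv. Stud. Pure Math. 19 (1989).
\bibitem[FFNR]{FFNR} B.~Feigin, M.~Finkelberg, A.~Negut and L.~Rybnikov, Yangians and cohomology rings of Laumon spaces, Selecta Math. 17 (2011).
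\bibitem[G]{G} P.~G\'erard, The Lax pair structure for the spin Benjamin-Ono equation, Adv. Contin. Discrete Models (2023).
\bibitem[GK]{GK} P.~G\'erard and T.~Kappeler, On the integrability of the Benjamin-Ono equation on the torus, Comm. Pure Appl. Math. 74 (2021).
\bibitem[GS]{GS} V.~Guillemin and S.~Sternberg, The Gelfand-Cetlin system and quantization of the complex flag manifolds, J. Funct. Anal. 52 (1983).
\bibitem[HHK]{HHK} M.~Hamilton, M.~Harada and K.~Kaveh, Convergence of polarizations, toric degenerations, and Newton-Okounkov bodies, arXiv:1612.08981.
\bibitem[HK]{HK} M.~D.~Hamilton and H.~Konno, Convergence of K\"ahler to real polarizations on flag manifolds via toric degenerations, arXiv:1105.0741.
\bibitem[JW]{JW} L.~C.~Jeffrey and J.~Weitsman, Bohr-Sommerfeld orbits in the moduli space of flat connections and the Verlinde dimension formula, Comm. Math. Phys. 150 (1992).
\bibitem[M]{M} A.~Moll, Exact Bohr-Sommerfeld conditions for the quantum periodic Benjamin-Ono equation, SIGMA 15 (2019).
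\bibitem[NS]{NS} M.~Nazarov and E.~Sklyanin, Integrable hierarchy of the quantum Benjamin-Ono equation, SIGMA 9 (2013).
\bibitem[PS]{PS} A.~Pressley and G.~Segal, Loop Groups, Oxford University Press, 1986.
\bibitem[Te]{Te} C.-L.~Terng, Proper Fredholm submanifolds of Hilbert space, J. Differential Geom. 29 (1989).
\bibitem[Ti]{Ti} P.~Tingley, Three combinatorial models for $\widehat{\mathfrak{sl}}_n$ crystals, with applications to cylindric plane partitions, Int. Math. Res. Not. (2008).
\bibitem[Ty]{Ty} A.~N.~Tyurin, On Bohr-Sommerfeld bases, Izv. Math. 64 (2000).
\end{thebibliography}
\end{document}
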